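\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Descending cubes: staircases, coils, plaits, tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-cube is a dimension-descending tiler: it has a net that tiles $\R^{n-1}$, which has a net that tiles $\R^{n-2}$, and so on down to the plane. This answers a question of Diaz and O'Rourke, who treated $n=4$. The proof turns the unfolding of nonconvex polycubes into a game of signs and tokens. The same game shows that every polycube, thickened to three times its dimension, has a net that tiles space. Hence every polycube is a dimension-descending tiler in all sufficiently high dimensions.
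\end{abstract}

\maketitle
\baselineskip=16pt

%
%
\section{Introduction}

The cube tiles space, and each of its eleven nets tiles the plane. In 2015, Diaz and O'Rourke \cite{dior} asked how many times in a row a tile can be cut open into another tile. They call a tile of $\R^n$ a \emph{dimension-descending tiler} if it has a net that tiles $\R^{n-1}$, which in turn has a net that tiles $\R^{n-2}$, and so on until the plane is reached. They showed that the $4$-cube qualifies, by way of a net of eight cubes and a polyomino of 34 squares, and left the question open for the $5$-cube.

Langerman and Winslow \cite{lawi} later unfolded the Dal\'i cross to a tile of the plane, and Firsching \cite{fir} verified by computer that all 261 nets of the $4$-cube tile $\R^3$. We know of no descent that begins above dimension four. The difficulty is that after the first step one must unfold nonconvex polycubes of rapidly growing size, and such shapes are not known to have nets at all. Even for convex polyhedra, Barish \cite{bar} has announced a counterexample to D\"urer's conjecture. For polycubes in $\R^3$ the question is a long-standing open problem; see \cite{gfa} for background. Biedl et al.\ \cite{bie} unfold chains of boxes in $\R^3$, Demaine and Karntikoon \cite{deka} do so along a path of faces, and Damian and Flatland \cite{dafl} unfold trees of cubes after subdividing their faces. None of these results controls whether the net tiles.

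Our starting point is the proof by DeSplinter, Devadoss, Readyhough, and Wimberly \cite{ddrw} that every ridge unfolding of the $n$-cube is a net. They record an unfolding as a sequence of \emph{rolls}, show that a path of rolls never uses two opposite directions, and prescribe the shape of a net through a token game. On a single cube, the absence of opposite directions is automatic. On a polycube it is not, but we show that it can be arranged. The net is then a monotone staircase, which tiles space and is simple enough to be unfolded again.

Section~\ref{s:roll} extends rolls and tokens to polycubes. Section~\ref{s:snake} shows that in dimension four and higher, every chain of cubes unfolds to a staircase. Section~\ref{s:plait} steers the last two steps of the descent and proves our main result: \emph{every} $n$-cube is a dimension-descending tiler. Section~\ref{s:thick} extends this to arbitrary polycubes, once they are placed in a space of high enough dimension.

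%
%
\section{Rolling and Sliding} \label{s:roll}
\subsection{}

A \emph{polycube} in $\R^n$ is a finite union of cubes of the unit grid, connected through shared facets. A \emph{direction} is one of the vectors $\pm e_i$, and $i$ is its \emph{axis}. We write $(C,v)$ for the facet of the cube $C$ with outer normal $v$. It is a facet of the polycube when $C$ belongs to the polycube and $C+v$ does not.

As in \cite{dior}, an \emph{unfolding} keeps these unit facets attached along a spanning tree of unit ridges and develops them into $\R^{n-1}$.\footnote{Where two cubes of a polycube meet along a ridge that lies on no third cube, the two facets of each cube are regarded as adjacent there. This convention matters only for general snakes. The paths we draw on staircases and thickenings cross no such ridge.} If no two facets overlap, the result is a \emph{net}, and we say that the polycube \emph{unfolds to} it. A net is itself a polycube, so the process can be repeated.

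\begin{defn}
A polycube $P_n \subset \R^n$ is a \emph{dimension-descending tiler} if there are polycubes $P_{n-1}, \dots, P_2$ such that each $P_k$ tiles $\R^k$ by congruent copies, and $P_k$ unfolds to $P_{k-1}$ for $3 \le k \le n$.
\end{defn}

All of our nets will have the following form.

\begin{defn}
A \emph{staircase} is a union of cubes $C_0, \dots, C_m$ with $C_t = C_{t-1} + e_{d_t}$. Its \emph{word} is $d_1 d_2 \cdots d_m$.
\end{defn}

The next fact is folklore; the tiling is an instance of the homomorphism method described in \cite{stsz}.

\begin{prop} \label{p:tile}
A staircase in $\R^n$ is a topological ball in which only consecutive cubes share a facet.  It tiles $\R^n$ by a lattice of translations.
\end{prop}

\begin{proof}
Coordinates never decrease along the staircase, so $C_s \cap C_t \subset C_{t-1}$ for $s<t$. Each cube thus meets the earlier ones in exactly one facet, which gives the first claim. The sum of the coordinates grows by one at each step. The $m+1$ cubes therefore represent each coset of the lattice $\{z \in \Z^n : z_1 + \dots + z_n \equiv 0 \bmod (m+1)\}$ exactly once.
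\end{proof}

\subsection{}

To keep a path of facets monotone in its development, we carry a choice of forward directions along with it. A \emph{heading} is a set $H$ of $n$ directions, one on each axis. To \emph{reverse} an axis is to replace the direction of $H$ on that axis by its negative. We always stand on a facet $(C,v)$ of the polycube with a heading that contains $v$. The axis of $v$ is the \emph{gap}, and each of the other $n-1$ axes holds one of the \emph{tokens} $1, \dots, n-1$.

\begin{defn}
Let $u \neq v$ be a direction in $H$. There are two moves \emph{toward} $u$, each allowed when its destination is a facet of the polycube.
\begin{enumerate}
\item A \emph{roll} goes to $(C,u)$. It reverses the axis of $v$, and shifts the token on the axis of $u$ into the old gap.
\item A \emph{slide} goes to $(C+u,v)$. It changes neither the heading nor the tokens.
\end{enumerate}
Either move is said to \emph{play} the token that was on the axis of $u$.
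\end{defn}

The following is our version of the lemma of \cite{ddrw} forbidding opposite directions.

\begin{lem} \label{l:oneway}
If a sequence of rolls and slides visits each facet of a polycube exactly once, then the polycube unfolds to the staircase whose word is the sequence of tokens played.
\end{lem}

\begin{proof}
Place the first facet in $\R^{n-1}$ so that, for each $i$, the direction of $H$ on the axis holding token $i$ develops to $+e_i$. We claim that this remains true after every move. A slide joins two coplanar facets, so nothing changes. A roll toward $u$ preserves the directions parallel to the ridge it crosses, and the direction $u$ on the old facet continues as $-v$ on the new one. This is what the changes to the heading and tokens record. Hence a move that plays token $i$ lays the next facet one step away in the direction $+e_i$. The sum of the coordinates increases at each step, so no facets overlap.
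\end{proof}

\subsection{}

A \emph{snake} is a union of distinct cubes $C_0, \dots, C_m$ in which two cubes share a facet exactly when they are consecutive. Its \emph{steps} are the directions $u_t = C_t - C_{t-1}$, and $a_t$ denotes the axis of $u_t$. The definition forces
\begin{equation} \label{e:snake}
u_{t+1} \neq -u_t \qquad \text{and} \qquad u_{t+2} \neq -u_t \, .
\end{equation}
To treat all cubes alike, we add two \emph{virtual} steps $u_0$ and $u_{m+1}$, chosen freely subject to $u_{t+1} \neq -u_t$. The \emph{sides} of $C_t$ are its $2n-2$ facets with normals other than $-u_t$ and $u_{t+1}$. The facets of the snake are then all the sides, along with two \emph{caps} $(C_0,-u_0)$ and $(C_m,u_{m+1})$. The cube $C_t$ is \emph{straight} if $u_t = u_{t+1}$, and \emph{bent} otherwise.

\begin{defn}
A heading is \emph{ready} for $C_t$ if it contains $u_t$ and, when $C_t$ is bent, also contains $-u_{t+1}$. An \emph{itinerary} for $C_t$ is a word listing the axes of its sides with multiplicity, which has no letter twice in a row, does not begin with $a_t$, and does not end with $a_{t+1}$.
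\end{defn}

Thus an itinerary uses each of $a_t$ and $a_{t+1}$ once if $C_t$ is bent, omits $a_t$ if $C_t$ is straight, and uses every other axis twice.

\begin{lem} \label{l:route}
Choose a heading $H_0$, and an itinerary for each cube of a snake, each beginning with the last letter of the one before. Obtain $H_{t+1}$ from $H_t$ by reversing $a_t$ and $a_{t+1}$ if $C_t$ is bent, and then, in all cases, reversing the last letter of the itinerary of $C_t$. If $H_t$ is ready for $C_t$ for every $0 \le t \le m$, the snake unfolds to a staircase of $(2n-2)(m+1)+2$ cubes.
\end{lem}

\begin{proof}
Start on the cap $(C_0,-u_0)$, using $H_0$ with $a_0$ reversed. One roll takes us, with heading $H_0$, to a side of $C_0$ whose axis is the first letter of its itinerary.

Now suppose we stand, with heading $H_t$, on a side of $C_t$ whose axis is the first letter of its itinerary. Roll toward the remaining letters in order. An axis is reversed exactly when we leave a facet on it, so an axis used twice contributes both of its facets. If $C_t$ is bent, readiness ensures that the facets visited on $a_t$ and $a_{t+1}$ have normals $u_t$ and $-u_{t+1}$, and these are sides. Every side is therefore visited once. Each letter but the last causes one reversal, so the final heading is $H_{t+1}$. Since the last letter is not $a_{t+1}$, this heading contains $u_{t+1}$.

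Let $(C_t,v)$ be the last side visited. If $t<m$, slide toward $u_{t+1}$. The axis of $v$ is not $a_{t+1}$, and if $C_{t+1}$ is bent then $v \neq u_{t+2}$, because $H_{t+1}$ contains both $v$ and $-u_{t+2}$. So $(C_{t+1},v)$ is a side, and the process continues. If $t=m$, roll toward $u_{m+1}$ onto the second cap. Lemma~\ref{l:oneway} finishes the proof.
\end{proof}

The tokens are easily followed along this path. Let $w_1 \cdots w_N$ be the itinerary of $C_t$, where $N = 2n-2$, and put $w_0 = a_t$ and $w_{N+1} = a_{t+1}$. Let $\tau_0, \dots, \tau_N$ be the tokens played by the move onto the first side, the $N-1$ rolls, and the move off the last side. Then
\begin{equation} \label{e:token}
\tau_i \text{ is taken from axis } w_{i+1} \text{ if } i \ge 1, \quad \text{and is left on axis } w_i \text{ if } i \le N-1 .
\end{equation}
This holds at the caps as well. Note that $\tau_N$ for one cube is $\tau_0$ for the next.

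\begin{exmp}
View the $5$-cube as a snake with $m=0$ and $u_0 = u_1 = e_5$, and start with token $i$ on axis $i$. The itinerary $12341234$ produces the staircase in $\R^4$ with word $123423421$.
\end{exmp}

%
%
\section{Snakes and Coils} \label{s:snake}

By Lemma~\ref{l:route}, we may reverse one extra axis in each cube by choosing the last letter of its itinerary. We also need only one sign to be correct in the next cube. From dimension four onward, there is enough room to match the two. From dimension five onward, there is room to shape the net as well.

\begin{defn}
A \emph{coil} is a staircase whose word satisfies $d_s \neq d_t$ whenever $1 \le |s-t| \le 2$.
\end{defn}

\begin{thm} \label{t:snake}
For $n \ge 4$, every snake in $\R^n$ unfolds to a staircase. For $n \ge 5$, every snake in $\R^n$ unfolds to a coil.
\end{thm}

\begin{proof}
Set $u_0 = u_1$ and $u_t = u_m$ for all $t>m$; if $m=0$, let all the $u_t$ be the same direction. Then \eqref{e:snake} holds for all $t \ge 0$, and the end cubes are straight. We choose the itineraries in order, maintaining the following conditions on reaching $C_t$:
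\begin{quote}
The heading $H_t$ is ready for $C_t$. The prescribed first letter $j$ differs from $a_t$ and, if $C_t$ is straight, from $a_{t+2}$.
\end{quote}
For $t=0$, take any heading containing $u_0$ and any $j \notin \{a_0,a_2\}$. Write $a = a_t$ and $b = a_{t+1}$.

\medskip
{\bf Step 1}: \emph{Choose the last letter $l$.} If $C_t$ is bent, let $B = \{a,b\}$ and let $H^\circ$ be $H_t$ with $a$ and $b$ reversed. If $C_t$ is straight, let $B = \{a,j\}$ and $H^\circ = H_t$. In both cases $H^\circ$ contains $u_{t+1}$, and $H_{t+1}$ will be $H^\circ$ with $l$ reversed. We choose $l \notin B$ as follows.
\begin{enumerate}
\item If $C_{t+1}$ is straight (or $t=m$), take any $l \notin B \cup \{a_{t+3}\}$.
\item If $C_{t+1}$ is bent and $-u_{t+2} \in H^\circ$, take any $l \notin B \cup \{a_{t+2}\}$.
\item If $C_{t+1}$ is bent and $u_{t+2} \in H^\circ$, take $l = a_{t+2}$.
\end{enumerate}
The first two choices exist because $n \ge 4$. For the third, we check that $a_{t+2} \notin B$. It differs from $b$ since $C_{t+1}$ is bent. If $C_t$ is straight, then $a=b$, and $a_{t+2} \neq j$ by assumption. If $C_t$ is bent, then $-u_t \in H^\circ$, so $a_{t+2} = a$ would give $u_{t+2} = -u_t$, contrary to \eqref{e:snake}. In each case, the required conditions hold on reaching $C_{t+1}$.

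\medskip
{\bf Step 2}: \emph{Choose an itinerary from $j$ to $l$.} Let $M$ list the axes outside $\{a,b,j,l\}$ once each, in any order, and use the appropriate row of this table:
\[
\begin{array}{lll}
\text{cube } C_t & \text{itinerary} & \text{length of } M \\ \hline
\text{straight} & j\,M\,l\,j\,M\,l & n-3 \\
\text{bent, } j=l & l\,M\,a\,b\,M\,l & n-3 \\
\text{bent, } j=b & b\,M\,l\,a\,M\,l & n-3 \\
\text{bent, } j \notin \{b,l\} \quad & j\,M\,l\,b\,j\,M\,a\,l \ \text{ or } \ j\,l\,M\,b\,j\,a\,M\,l \quad & n-4
\end{array}
\]
Each of these words is an itinerary when $n \ge 4$, so Lemma~\ref{l:route} proves the first claim.

\medskip
{\bf Step 3}: \emph{Make the net a coil when $n \ge 5$.} Extend any word of the table by $w_0 = a$ and $w_{N+1} = b$. Since $n \ge 5$, equal letters in the extended word are at least four places apart. By \eqref{e:token}, the token $\tau_i$ can be played again within two moves only if $w_i$ equals $w_{i+2}$ or $w_{i+3}$. Hence any three consecutive tokens among $\tau_0, \dots, \tau_N$ are distinct.

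It remains to compare the last roll in $C_{t-1}$ with the first roll in $C_t$, which are separated by a slide. They play the same token only if the second letter of the itinerary of $C_t$ equals the next-to-last letter of the itinerary of $C_{t-1}$. But each row of the table offers two different second letters: by reordering $M$ in the first three rows, and by the choice of word in the last. We pick one that avoids this coincidence.
\end{proof}

\begin{rem}
For $n=3$, the itinerary of a straight cube is determined by its first letter, so Step~1 has no freedom. The last step of a descent must therefore be prepared in advance, which is the purpose of coils.
\end{rem}

%
%
\section{Plaits and Tilings} \label{s:plait}
\subsection{}

We first isolate a family of staircases in $\R^3$ that unfold to staircases in the plane. In this section, $K_a$ denotes the heading consisting of $e_a$ and all the $-e_i$ with $i \neq a$.

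\begin{defn}
A \emph{plait} is a staircase in $\R^3$ with word $y_0 \; x_1 y_1 \; x_2 y_2 \, \cdots \, x_s y_s$, for some $s \ge 1$, such that $y_i \neq x_i$ for $i \ge 1$ and $y_i \neq x_{i-1}$ for $i \ge 2$.
\end{defn}

\begin{lem} \label{l:plait}
Every plait unfolds to a staircase in $\R^2$.
\end{lem}

\begin{proof}
Choose an axis $x_0 \notin \{y_0,y_1\}$, and take the virtual steps $u_0 = e_{x_0}$ and $u_{2s+2} = u_{2s+1}$. For $0 \le i \le s$, write $p = x_i$ and $a = y_i$, and let $f$ be the third axis. We arrange to reach $C_{2i+1}$ with heading $K_a$ and first letter $f$.

For $i=0$, take $H_0 = \{e_p,-e_a,e_f\}$ and give $C_0$ the itinerary $fpaf$. Then $H_0$ is ready for $C_0$, and $H_1 = K_a$.

Now let $i<s$. Since $y_{i+1}$ differs from both $x_{i+1}$ and $p$, there are four possibilities for the pair $x_{i+1}y_{i+1}$. We treat the next two cubes as follows:
\[
\begin{array}{ccccc}
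x_{i+1}y_{i+1} & \text{itinerary of } C_{2i+1} & H_{2i+2} & \text{itinerary of } C_{2i+2} & H_{2i+3} \\ \hline
af & fpfp & \{\,e_a,\,-e_f,\,e_p\} & pafp & K_f \\
fa & fpap & \{-e_a,\,e_f,\,e_p\} & pfap & K_a \\
pa & fapf & \{-e_a,\,e_f,\,e_p\} & fpaf & K_a \\
pf & fpfa & \{\,e_a,\,-e_f,\,e_p\} & apfa & K_f
\end{array}
\]
The headings are computed by the rule of Lemma~\ref{l:route}. The heading $K_a$ is ready for $C_{2i+1}$ in every row. The heading $H_{2i+2}$ is positive on $x_{i+1}$ and negative on $y_{i+1}$, so it is ready for $C_{2i+2}$. Finally, $H_{2i+3} = K_{y_{i+1}}$, and the last letter is the axis missing from $x_{i+1}y_{i+1}$, as required.

The last cube $C_{2s+1}$ is straight and receives the itinerary $fpfp$. Lemma~\ref{l:route} now applies.
\end{proof}

\subsection{}

The remaining link is the passage from four dimensions to three. Again we handle the cubes in pairs, reversing a spare axis in the first cube and restoring it in the second.

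\begin{lem} \label{l:coil}
Every coil in $\R^4$ unfolds to a plait.
\end{lem}

\begin{proof}
Extend the word of the coil to $d_0 d_1 \cdots d_{m+2}$ so that any three consecutive letters are distinct, and use $e_{d_0}$ and $e_{d_{m+1}}$ as the virtual steps. Every cube is then bent. For even $t \le m$, write $a,b,c$ for $d_t, d_{t+1}, d_{t+2}$, and let $f$ be the fourth axis. We arrange to reach $C_t$ with heading $K_a$, starting from $H_0 = K_{d_0}$ and the first letter $f$. In general the first letter $j$ is one of $f$, $b$, $c$, and we give $C_t$ the corresponding itinerary below.
\[
\begin{array}{ccc}
\text{first letter } j & \quad \text{itinerary} \quad & \text{tokens } \tau_1, \dots, \tau_6 \\ \hline
f & f\,c\,a\,b\,c\,f & \bar c\,\bar a \ \ \bar b\,\bar a \ \ \bar c\,\bar a \\
b & b\,c\,a\,f\,c\,f & \bar c\,\bar a \ \ \bar f\,\bar a \ \ \bar a\,\bar c \\
c & c\,b\,f\,c\,a\,f & \bar b\,\bar f \ \ \bar b\,\bar a \ \ \bar b\,\bar f
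\end{array}
\]
Here $\bar a, \bar b, \bar c, \bar f$ name the tokens on the axes $a,b,c,f$ when we stand on the first side of $C_t$, and the last column follows from \eqref{e:token}.

In each case $H_{t+1} = \{-e_a,e_b,-e_c,e_f\}$. If $t<m$, this heading is ready for $C_{t+1}$. We give that cube the itinerary $f\,a\,b\,c\,a\,f$, which is the first row with $(a,b,c)$ replaced by $(b,c,a)$. This yields $H_{t+2} = K_c$, so Lemma~\ref{l:route} applies.

The word of the net consists of the token played on leaving the first cap, followed by three pairs for each cube. In every row of the table, the second token of a pair differs from the first token of that pair and from the first token of the preceding pair in the row. To obtain a plait, we need only check that $\tau_2$ differs from the token $\tau_5$ of the preceding cube. By \eqref{e:token}, that token sits on the axis $g$ given by the fifth letter of the preceding itinerary.

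For the first two rows, $\tau_2$ starts on the axis along which the cube is entered. This axis is not $g$, since no fifth letter in the table is the exit axis $b$. The third row occurs only for even $t \ge 2$. There $g = d_{t-2}$, and $j=c$ is the fourth axis of the previous pair, so the four axes are $d_{t-2}$, $d_{t-1}$, $a$, and $c$. As $b$ differs from the last three, we have $g = b$. Thus the token in question is $\bar b$, whereas $\tau_2 = \bar f$.
\end{proof}

\subsection{}

We can now assemble the descent.

\begin{thm} \label{t:main}
For every $n \ge 3$, the $n$-cube is a dimension-descending tiler. For $n \ge 5$, so is every snake that tiles $\R^n$. In both cases, all the nets can be taken to be staircases, each tiling by a lattice of translations.
\end{thm}

\begin{proof}
Let $n \ge 5$ and start with a snake, possibly a single cube. Every coil is a snake by Proposition~\ref{p:tile}, so repeated use of Theorem~\ref{t:snake} produces coils in $\R^{n-1}, \dots, \R^4$, each a net of the one before. Lemma~\ref{l:coil} continues to a plait, and Lemma~\ref{l:plait} to a staircase in the plane. The $4$-cube is a coil with empty word, so the two lemmas apply to it directly. For the $3$-cube, use Lemma~\ref{l:route} with $u_0 = u_1 = e_3$ and the itinerary $1212$. All of these nets tile by Proposition~\ref{p:tile}.
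\end{proof}

\begin{exmp}
The $4$-cube unfolds to the plait $1\ 21\ 31\ 21$. Taking $x_0 = 3$ in Lemma~\ref{l:plait}, and naming the tokens $x$ and $y$, this plait unfolds to the staircase
\[
x \ \ xyxx \ \ yxxy \ \ yxyy \ \ xyyx \ \ xyxx \ \ yxxy \ \ yxyy \ \ xxxy \, .
\]
Figure~\ref{f:plane} shows three copies of it from the tiling of Proposition~\ref{p:tile}.
\end{exmp}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.26]
\foreach \s/\g in {-1/8, 0/50, 1/22} {
 \foreach \x/\y in {0/0,1/0,2/0,2/1,3/1,4/1,4/2,5/2,6/2,6/3,6/4,7/4,7/5,7/6,8/6,8/7,8/8,9/8,10/8,10/9,11/9,12/9,12/10,13/10,14/10,14/11,14/12,15/12,15/13,15/14,16/14,17/14,18/14,18/15} {
  \draw[fill=black!\g] (\x+\s,\y-\s) rectangle ++(1,1);
 }
}
\end{tikzpicture}
\caption{A net of a net of the $4$-cube, with two of its translates.}
\label{f:plane}
\end{figure}

\begin{exmp}
We saw that the $5$-cube unfolds to the coil $123423421$. Taking $d_0 = 4$ and $d_{10} = 3$ in Lemma~\ref{l:coil}, this coil unfolds to the plait
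\begin{gather*}
x \ \ yxzxyx \ \ zxyxzx \ \ zxyxxz \ \ yzxzyz \ \ xzyzxz \\
yzxzyz \ \ xzyzxz \ \ yzxzyz \ \ yzxzzy \ \ xyzyxy
\end{gather*}
of 62 cubes. The plait in turn unfolds to a staircase of 250 squares. This is the case left open in \cite{dior}.
\end{exmp}

\begin{rem}
The numbers $N_k$ of cubes in the tiles $P_k$ of our descent satisfy $N_{k-1} = (2k-2)N_k + 2$. For the $6$-cube they are $1$, $12$, $98$, $590$, $2362$, and for the $7$-cube they are $1$, $14$, $142$, $1138$, $6830$, $27322$.
\end{rem}

%
%
\section{Thickenings and Helices} \label{s:thick}
\subsection{}

We now allow an arbitrary polycube $P \subset \R^k$, which may branch and have tunnels or cavities. Its \emph{thickening} in $\R^n$ is the polycube $P \times [0,1]^{n-k}$, made of the same arrangement of cubes in a larger space. Gruslys, Leader, and Tan \cite{glt} proved that every finite nonempty subset of $\Z^k$ tiles $\Z^n$ by isometric copies for some $n$. Consequently, the thickening of $P$ tiles $\R^n$ for all sufficiently large $n$. We prove a counterpart for unfolding, with an explicit dimension.

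The plan is to wind a double helix around each row of cubes, and then to splice the helices together. Double spirals were used by Damian, Flatland, and O'Rourke \cite{dfo} to unfold subdivided orthogonal polyhedra in $\R^3$. Here extra dimensions take the place of subdivision.

\begin{thm} \label{t:thick}
Let $P$ be any polycube in $\R^k$. For every $n \ge 3k$, the thickening of $P$ in $\R^n$ unfolds to a staircase.
\end{thm}

\begin{proof}
Identify the cubes with points $p \in \Z^k$. For $q \le k$, a \emph{$q$-row} is a maximal run of cubes $p, p+e_q, p+2e_q, \dots$ in $P$. The facets of the thickening are the two ends of each row, along with the \emph{lids} $(p,\pm e_i)$ for all cubes $p$ and all $i>k$.

Suppose first that $n = 3k$. For $q \le k$ and $x \in \Z$, let $v_q(x)$ equal
\[
e_{k+2q-1}, \quad e_{k+2q}, \quad -e_{k+2q-1}, \quad -e_{k+2q}
\]
as $x \equiv 0,1,2,3 \bmod 4$, so that $v_q(x+2) = -v_q(x)$. Assign to each cube the heading
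\[
H(p) \ = \ \bigcup_{q \le k} \ \{\, e_q, \ v_q(p_q), \ v_q(p_q+1) \,\} \, .
\]
A \emph{$q$-strand} from $p$ to $p'$ is a sequence of moves that starts on the lid $(p,v_q(p_q))$ with heading $H(p)$, and ends on the lid $(p',v_q(p'_q-1))$ with the heading obtained from $H(p')$ by reversing the axis of that lid. A $q$-strand ending at $p'$ can be joined to any strand starting at $p'$ by one roll. Indeed, the starting lid lies on a different axis, its normal belongs to the current heading, and the roll turns this heading into $H(p')$.

Fix a $q$-row and abbreviate $v_q$ to $v$. We construct strands that cover its two ends and its lids with normals $v(x)$. They change the heading only on the three axes $q$, $k+2q-1$, $k+2q$, so we display only these. On the other axes, $H(p)$ is constant along the row. Throughout, $x$ denotes the $q$-th coordinate of the current cube.

\medskip
\emph{Short strands.} If $p$ is not the last cube of the row, slide from $(p,v(x))$ toward $e_q$. This single move is a strand from $p$ to $p+e_q$.

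\medskip
\emph{The long strand.} In the last cube of the row, start on the lid $v(x)$, roll to the end $e_q$, and roll to the lid $v(x+2)$. The heading is now $\{-e_q, v(x+1), v(x+2)\}$. From such a position, roll to the lid $v(x+1)$, which changes the heading to $\{-e_q, v(x), v(x+1)\}$. If the row continues, slide toward $-e_q$. This reproduces the position with $x-1$ in place of $x$, and we repeat. Once we stand on the lid $v(x+1)$ of the first cube, roll to the end $-e_q$ and then to the lid $v(x-1)$. The final heading is $\{e_q, v(x-1), v(x)\}$, so this is a strand from the last cube of the row to the first.

\medskip
In each cube of the row, one strand starts on the lid $v(x)$, one strand ends on $v(x-1)$, and the long strand passes through $v(x+2)$ and $v(x+1)$. The long strand also covers both ends of the row. Taken over all rows, the strands therefore visit every facet exactly once.

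Regard the strands as arcs of a directed multigraph whose nodes are the cubes. Each row contributes a directed cycle through its cubes, and $P$ is connected, so this multigraph has an Euler circuit. Join the strands by rolls in the order of the circuit, leaving the circuit open at one place. Lemma~\ref{l:oneway} then gives a staircase.

For $n > 3k$, add the directions $(-1)^{p_1} e_i$ for $i > 3k$ to $H(p)$. These are constant along $q$-rows with $q>1$, whose strands need no change. In the $1$-rows, precede each visit to a lid $v_1(x)$ or $v_1(x+1)$ by rolls through one lid on each of the axes $3k+1, \dots, n$. A $1$-strand now starts on the lid $(-1)^x e_{3k+1}$, which can still be reached by a roll from the end of any strand. Each inserted passage reverses all the new axes. So the passage before $v_1(x)$ covers the lids $(-1)^x e_i$, the passage before $v_1(x+1)$ covers the lids $(-1)^{x+1} e_i$, and every strand ends with the required heading. The splicing goes through as before.
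\end{proof}

\subsection{}

Combining this with the descent for staircases extends Theorem~\ref{t:main} to every shape.

\begin{thm}
For every polycube $P$ and all sufficiently large $n$, the thickening of $P$ in $\R^n$ is a dimension-descending tiler.
\end{thm}

\begin{proof}
Let $P \subset \R^k$, and take $n \ge \max(3k,6)$ large enough that the thickening tiles $\R^n$, as provided by \cite{glt}. By Theorem~\ref{t:thick}, it unfolds to a staircase in $\R^{n-1}$. That staircase is a snake which tiles, so it is a dimension-descending tiler by Theorem~\ref{t:main}.
\end{proof}

\begin{exmp}
Every ordinary polycube in $\R^3$, of any genus, has a net once it is thickened into $\R^9$. This net is a single path of facets, and it tiles $\R^8$.
\end{exmp}

%
%
\section{Conclusion}

We have built one descent for each cube, and all of its nets are paths. Our arguments do not decide whether \emph{every} net of the $n$-cube tiles $\R^{n-1}$, as happens for $n=3$ and $n=4$. Nor do they decide whether every polycube in $\R^3$ has a net. They do show that unfolding becomes easier with more room: four dimensions suffice for all snakes, and tripling the dimension suffices for all polycubes. This suggests that no thickening is needed beyond the classical case.

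\begin{conj}
For $n \ge 4$, every polycube in $\R^n$ with connected manifold boundary has a net.
\end{conj}

%
%
\bibliographystyle{amsplain}

\begin{thebibliography}{XX}
\baselineskip=15pt

\bibitem{bar} R.\ D.\ Barish. Counterexamples to D\"urer's conjecture and its flat variants, \emph{Palomar Registry}, PALOMAR-2026-11-27-000021 (2026).

\bibitem{bie} T.\ Biedl, E.\ Demaine, M.\ Demaine, A.\ Lubiw, M.\ Overmars, J.\ O'Rourke, S.\ Robbins, and S.\ Whitesides. Unfolding some classes of orthogonal polyhedra, \emph{Canadian Conference on Computational Geometry} (1998).

\bibitem{dafl} M.\ Damian and R.\ Flatland. Unfolding polycube trees with constant refinement, \emph{Computational Geometry} {\bf 98} (2021).

\bibitem{dfo} M.\ Damian, R.\ Flatland, and J.\ O'Rourke. Epsilon-unfolding orthogonal polyhedra, \emph{Graphs and Combinatorics} {\bf 23} (2007) 179--194.

\bibitem{deka} E.\ Demaine and K.\ Karntikoon. Unfolding orthotubes with a dual Hamiltonian path, \emph{Thai Journal of Mathematics} {\bf 21} (2023).

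\bibitem{gfa} E.\ Demaine and J.\ O'Rourke. \emph{Geometric Folding Algorithms}, Cambridge University Press, 2007.

\bibitem{ddrw} K.\ DeSplinter, S.\ Devadoss, J.\ Readyhough, and B.\ Wimberly. Unfolding cubes: nets, packings, partitions, chords, \emph{Electronic Journal of Combinatorics} {\bf 27} (2020) P4.41.

\bibitem{dior} G.\ Diaz and J.\ O'Rourke. Hypercube unfoldings that tile $\R^3$ and $\R^2$, arXiv:1512.02086 (2015).

\bibitem{fir} M.\ Firsching. Answer to ``Which unfoldings of the hypercube tile 3-space?'', \emph{MathOverflow} (2021).

\bibitem{glt} V.\ Gruslys, I.\ Leader, and T.\ S.\ Tan. Tiling with arbitrary tiles, \emph{Proceedings of the London Mathematical Society} {\bf 112} (2016) 1019--1039.

\bibitem{lawi} S.\ Langerman and A.\ Winslow. Polycube unfoldings satisfying Conway's criterion, \emph{Japan Conference on Discrete and Computational Geometry, Graphs, and Games} (2016).

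\bibitem{stsz} S.\ Stein and S.\ Szab\'o. \emph{Algebra and Tiling: Homomorphisms in the Service of Geometry}, Mathematical Association of America, 1994.

\end{thebibliography}

\end{document}
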